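\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Warm-Starting Maximum Flow with\\ Sublinear Dependence on the Prediction Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies, Moseley, Vassilvitskii and Wang showed that a predicted flow with $\ell_1$ error $\eta$ can be turned into a maximum flow in $O(m\eta)$ time, on a network with $n$ vertices and $m$ edges. We improve this to $O(m\sqrt{\eta})$, deterministically and with no further assumption. With randomization we obtain $O(m\log^{O(1)}\eta+n^{1+\delta})$ for every fixed $\delta>0$. So on polynomially dense networks, the polylogarithmic overhead of the fastest known maximum flow algorithm need only be paid in the error, and not in the size of the network. We also beat the square root on networks of bounded or roughly uniform degree, and obtain $O(m+\eta^{7/2})$ on the grids used in image segmentation.
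\end{abstract}

\section{Introduction}

Maximum flow instances often come in families, such as the consecutive frames of a video. The solutions of earlier instances then give a guess at the next one. This guess may violate capacities and flow conservation, but one would still like to use it as a \textbf{warm-start}, so that a good guess leads to a short computation.

Davies, Moseley, Vassilvitskii and Wang~\cite{DMVW} proved a guarantee of this kind for the Ford-Fulkerson method. If the prediction is at $\ell_1$ distance $\eta$ from a maximum flow, their algorithm takes $O(m\eta)$ time. Cold-start algorithms have improved since then, and Wice~\cite{Wice} has recently obtained near-linear expected time. To our knowledge, the best bound that follows from existing algorithms is
\begin{equation}\label{eq:old}
O\big(m\cdot\min\{\eta,\ \log^{C}(m\eta)\}\big),
\end{equation}
where $C\ge 3$ is an absolute constant. One either pays a search of the network for each unit of error, or pays an overhead that grows with the network however good the prediction is.

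We ask whether the overhead can be independent of the size of the network and also much smaller than $\eta$. The analysis in~\cite{DMVW} uses $\eta$ to bound the \emph{number} of paths needed to correct the prediction. But $\eta$ also bounds the \emph{total length} of these paths. All of our results come from this second fact.

\subsection{Our contributions}

Let $G=(V,E)$ be a directed network with $n$ vertices, $m$ edges, terminals $s,t$ and integral capacities. A prediction is any vector $\widehat f\in\mathbb Z_{\ge0}^{E}$. As in~\cite{DMVW}, its error is $\eta=\min_{f^*}\|\widehat f-f^*\|_1$, where $f^*$ ranges over the integral maximum flows. Our algorithms are not given $\eta$, and they always return an exact maximum flow. In running times, $\eta$ stands for $\max\{\eta,2\}$.

\head{A square-root bound on general networks}
Our first result improves the main theorem of~\cite{DMVW} in its full generality.

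\begin{thm}\label{thm:sqrt}
Let $T$ be the running time of any deterministic cold-start algorithm on $G$. Given $\widehat f$, a maximum flow can be found deterministically in time $O(\min\{m\sqrt{\eta},\,T\})$.
\end{thm}

With the zero prediction, this contains the classical bounds $O(m^{3/2})$ for unit capacities and $O(m\sqrt n)$ for bipartite matching.

\head{Polylogarithmic dependence on the error}
In view of~\eqref{eq:old}, the natural target is $O(m\log^{O(1)}\eta)$. We reach it up to an additive term that depends on neither $m$ nor $\eta$.

\begin{thm}\label{thm:polylog}
Fix $0<\delta\le1$. Given $\widehat f$, a maximum flow can be found in expected time
\[
O\big(m\log^{C}\eta+n^{1+\delta}\big).
\]
If $\eta\le n^{\delta/16}$, the exponent $C$ can be replaced by $3$.
\end{thm}

For $m\ge n^{1+\delta}$ this is an exponential improvement in the dependence on $\eta$. It beats both terms of~\eqref{eq:old} throughout the range $\omega(1)\le\eta\le n^{o(1)}$. The case $\eta\le n^{\delta/16}$ is proved by elementary means, and~\cite{Wice} is needed only for larger errors.

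\head{Faster warm-start on sparse networks}
Let $\Delta$ be the largest degree of a vertex other than $s$ and $t$. The terminals may have any degree.

\begin{thm}\label{thm:degree}
Given $\widehat f$, a maximum flow can be found in expected time
\[
O\Big(m+m\sqrt{\eta\,\log(\Delta\eta)/\log m}\Big).
\]
\end{thm}

Combining our methods shows that $1/2$ is not the right exponent for bounded-degree networks, or for regular networks of any density.

\begin{corollary}\label{cor:regular}
There is an absolute constant $\varepsilon>0$ such that, for every fixed $A$, expected time $O(m\,\eta^{1/2-\varepsilon})$ suffices on all networks with $\Delta\le(2+m/n)^A$.
\end{corollary}

The last result covers the image segmentation networks that motivate~\cite{DMVW}. It needs none of the separability and locality assumptions under which that paper studies grids.

\begin{thm}\label{thm:grid}
If $G-\{s,t\}$ is a subgraph of the bidirected two-dimensional grid, then given $\widehat f$, a maximum flow can be found deterministically in time $O(m+\eta^{7/2})$.
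\end{thm}

This is optimal for $\eta\le m^{2/7}$, since finding one pixel with spare capacity on both of its terminal edges already takes $\Omega(m)$ time.

We do not prove $O(m\log^{O(1)}\eta)$ for all networks. On sparse networks with very uneven degrees, the best overhead we have in terms of $\eta$ alone is $\sqrt\eta$.

\subsection{Related work}

Dinitz et al.~\cite{DILMV} used learned dual solutions to speed up weighted matching. Polak and Zub~\cite{PZ} obtained $O(m\eta)$ for maximum flow independently of~\cite{DMVW}, for predictions that conserve flow. Davies, Vassilvitskii and Wang~\cite{DVW} warm-start push-relabel in $O(\eta n^2)$ time. Their bound holds for a finer error measure, which we do not treat. Among cold-start algorithms, almost-linear time is due to Chen et al.~\cite{CKLPPS}, was made deterministic in~\cite{vdB}, and was improved to near-linear time in~\cite{Wice}.

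The counting of phases in Theorem~\ref{thm:sqrt} follows Hopcroft and Karp~\cite{HK}, Karzanov~\cite{Kar} and Even and Tarjan~\cite{ET}; see also~\cite[Section 8]{GK}. Those bounds depend on the total capacity of the network, whereas ours depends on the size of one optimal solution. The arc lengths we use are related to those of Gabow and Tarjan~\cite{GT} and Goldberg and Rao~\cite{GR}. Our reduction absorbs imbalances into terminal arcs, as Kohli and Torr~\cite{KT} do, and finds the cut before the flow, as in~\cite{DVW}. Its last step is a flow version of the Mendelsohn-Dulmage theorem~\cite{MD}.

Solving a random sample and then adding violated constraints is Clarkson's method~\cite{Cla}. Karger and Levine~\cite{KL} sample residual graphs of undirected networks. Li~\cite{Li} extends this to directed networks by raising potentials on cuts and revisiting an arc when its slack changes noticeably. Section~\ref{sec:lazy} shares that idea. To detect the changes we use a clustering in the style of Baswana and Sen~\cite{BS} and the logarithmic method of Bentley and Saxe~\cite{BeS}. Section~\ref{sec:sparse} combines the path weights of Garg and K\"onemann~\cite{GaK} with sampling and reweighting as in~\cite{Cla} and in Assadi's matching algorithm~\cite{Ass}.

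\subsection{Organization and preliminaries}

Section~\ref{sec:warm} reduces warm-starting to networks that have a small maximum flow, and proves Theorem~\ref{thm:sqrt}. Section~\ref{sec:lazy} proves Theorem~\ref{thm:polylog}, and Section~\ref{sec:sparse} proves the remaining results.

\head{Model}
We use a word RAM whose words hold an index or an input number. Logarithms are base $2$. We assume $G$ has no isolated vertices and no repeated edges, so $n/2\le m\le n^2$. Running a constant number of algorithms in alternation achieves the least of their running times up to a constant factor. We call this \textbf{interleaving}.

\head{Network flow}
A \textbf{pseudoflow} is an integral vector $f$ with $0\le f\le c$, where $c$ is the capacity vector. For $v\notin\{s,t\}$, the \textbf{excess} $\ex_f(v)$ and \textbf{deficit} $\df_f(v)$ are the positive and negative parts of inflow minus outflow. Both are taken to be zero at the terminals, and they are extended to sets by summation. A \textbf{flow} is a pseudoflow with no excess or deficit. The value $\nu(f)$ is the net outflow of $s$. For each edge $e$, the residual graph $G_f$ has a \textbf{forward} arc of capacity $c_e-f_e$ and an opposite \textbf{backward} arc of capacity $f_e$. Arcs of capacity zero are omitted.

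\head{Volume}
The \textbf{volume} $\Lambda$ of a network $N$ is the least $\ell_1$ norm of a maximum flow. We write $g$ for a maximum flow of that norm and $F$ for its value. By minimality, $g$ is a sum of $F$ simple source-to-sink paths of total length $\Lambda$, so $F\le\Lambda$.

In auxiliary networks we delete loops, arcs of capacity zero, arcs entering the source and arcs leaving the sink. This changes neither the cut capacities nor the volume. When we describe a solver for such a network, we call its terminals $s$ and $t$, and $n$ and $m$ are upper bounds on its numbers of vertices and arcs. In running times, $\Lambda$ stands for $\max\{\Lambda,2\}$.

\head{Results we use}
For integral capacities at most $U$, with $U\ge2$, a maximum flow can be found deterministically in $O(m^{3/2}\log m\log U)$ time~\cite{GR}, and by a Las Vegas algorithm in $O(m\log^C(m+U))$ expected time~\cite{Wice}. Given a nonnegative integral vector on $k$ arcs, one can cancel cycles until its support is acyclic in $O(k\log k)$ time~\cite{ST}.

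\section{Warm-start via Flows of Small Volume}\label{sec:warm}

If one first makes the prediction feasible and then optimizes, the first step may increase the error seen by the second. Algorithm~\ref{alg:warm} avoids this. It makes three calls to an arbitrary maximum flow solver, each starting from a pseudoflow that is at least as accurate as $\widehat f$.

For a pseudoflow $f$, let $R(f)$ be $G_f$ together with a new source $s^+$, a new sink $t^+$, arcs $(s^+,v)$ of capacity $\ex_f(v)$ and arcs $(v,t^+)$ of capacity $\df_f(v)$.

\begin{algorithm}[h]
\caption{Warm-starting a solver with $\widehat f$}\label{alg:warm}
\begin{algorithmic}[1]
\State Set $f_0\gets\min\{\widehat f,c\}$, edge by edge
\State Form $N_1$ from $R(f_0)$ by merging $s$ with $s^+$ and $t$ with $t^+$
\State Solve $N_1$, and let $S\subseteq V$ be the source side of a minimum cut
\State Form $f_1$ from $f_0$ by saturating the edges leaving $S$ and emptying those entering $S$
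\State Let $R'$ be $R(f_1)$ without the residual arcs of these edges
\State Form $N_2$ from $R'$ by merging $s,t$ with $t^+$; solve it and add the result to $f_1$, giving $f_2$
\State Form $N_3$ from $R'$ by merging $s,t$ with $s^+$; solve it and add the result to $f_1$, giving $f_3$
\State Combine $f_2$ and $f_3$ into a flow, as in the proof of Lemma~\ref{lem:reduction}, and output it
\end{algorithmic}
\end{algorithm}

The three networks have $O(n)$ vertices and $O(m)$ arcs. Two non-terminal vertices are adjacent in them only if they are adjacent in $G$, and non-terminal in-degrees and out-degrees are at most $\Delta+1$.

\subsection{Validity of the reduction}

\begin{lemma}\label{lem:reduction}
Each of $N_1,N_2,N_3$ has volume at most $3\eta$, and Algorithm~\ref{alg:warm} outputs a maximum flow of $G$. Outside the solver it takes $O(m+k\log k)$ time, where $k$ is the number of arcs used by the solutions of $N_2$ and $N_3$.
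\end{lemma}

\begin{proof}
Fix a maximum flow $f^*$ with $\|\widehat f-f^*\|_1=\eta$. Let $f$ be any pseudoflow with $\|f-f^*\|_1\le\eta$. View $f^*-f$ as a nonnegative vector on the arcs of $G_f$, decompose it into unit paths and cycles, and cut these wherever they visit $s$ or $t$. Call the results \emph{pieces}. Exactly $\ex_f(v)$ pieces start at a non-terminal $v$, and exactly $\df_f(v)$ end there. Any set of pieces has total length at most $\eta$, and at most $3\eta$ after each piece is extended by one arc at either end.

\emph{The network $N_1$.} Clipping does not increase the distance to $f^*$, so we may take $f=f_0$. Let $X$ be an $s$-$t$ cut, with capacity $c(X)$ in $G$. The net flow of $f_0$ out of $X$ is $\nu(f_0)+\df_{f_0}(X)-\ex_{f_0}(X)$, and the added arcs leaving $X$ have capacity $\ex_{f_0}(V\setminus X)+\df_{f_0}(X)$. So the capacity of $X$ in $N_1$ is
\[
c(X)-\nu(f_0)+\ex_{f_0}(V).
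\]
Hence $S$ is also a minimum cut of $G$. It follows that $f^*-f_0$ saturates every residual arc leaving $S$ and uses no arc entering $S$.

Discard the cycles, the pieces that end at $s$ and the pieces that start at $t$. The cycles do not cross the cut, the second kind lie inside $S$, and the third kind lie outside $S$. Extend the remaining pieces by added arcs to obtain a flow in $N_1$. It saturates the residual arcs leaving $S$, the added arcs $(s,v)$ with $v\notin S$, and the added arcs $(v,t)$ with $v\in S$. It sends nothing into $S$. It is therefore maximum, and its norm is at most $3\eta$.

\emph{The networks $N_2$ and $N_3$.} Since $S$ is a minimum cut, $f_1$ agrees with $f^*$ on the edges crossing it. So we may take $f=f_1$, and the pieces lie in $R'$. Those that start at non-terminals extend to a flow in $N_2$ that saturates every arc leaving the source. Those that end at non-terminals extend to a flow in $N_3$ that saturates every arc entering the sink. This bounds both volumes. It also shows that $f_2$ has no excess and $f_3$ has no deficit.

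\emph{Combining.} View $h=f_3-f_2$ as a nonnegative vector on $G_{f_2}$. It uses at most $k$ arcs, and its net inflow at each non-terminal $v$ is $\ex_{f_3}(v)+\df_{f_2}(v)\ge\df_{f_2}(v)$. Cancel the cycles of $h$. Then visit the non-terminals in reverse topological order, and lower $h$ on the arcs entering $v$ until the net inflow equals $\df_{f_2}(v)$. This only raises the net inflow at vertices not yet visited. At the end, $f_2+h$ is a flow. It agrees with $f_1$ on the edges crossing $S$, so it is maximum.
\end{proof}

For large errors we will fall back on known solvers.

\begin{proposition}\label{prop:fallback}
Given $\widehat f$, a maximum flow can be found deterministically in $O(m^{3/2}\log m\log(m\eta))$ time, and also in $O(m\log^C(m\eta))$ expected time.
\end{proposition}

\begin{proof}
In each auxiliary network with $F>0$, compute the largest bottleneck capacity $\beta$ of an $s$-$t$ path in $O(m\log m)$ time. Then $\beta\le F\le m\beta$. Truncating all capacities at $m\beta=O(m\eta)$ therefore preserves $F$. Now use~\cite{GR} or~\cite{Wice} as the solver in Lemma~\ref{lem:reduction}.
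\end{proof}

\subsection{Running-time analysis}

Let $N$ have volume $\Lambda$, and let $x$ be a flow in $N$. Give forward residual arcs length $1$ and backward residual arcs length $0$, and denote these lengths by $\ell$. Undoing flow is then free, so the following bound holds whatever choices led to $x$.

\begin{lemma}\label{lem:short}
If $\nu(x)<F$, there is an augmenting path of length at most $\Lambda/(F-\nu(x))$.
\end{lemma}

\begin{proof}
The difference $g-x$ decomposes into cycles and $F-\nu(x)$ unit augmenting paths. Their total length is at most $\sum_e\max\{g_e-x_e,0\}\le\Lambda$.
\end{proof}

Our solver is Dinic's blocking flow method~\cite{Din} with these lengths, started at $x=0$. A phase computes the distances $d$ from $s$ in $O(m)$ time. It calls a residual arc $(u,v)$ \textbf{tight} if $d(v)=d(u)+\ell(u,v)<\infty$, and augments along tight paths until none remains.

\begin{lemma}\label{lem:blocking}
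This solver takes $O(m\sqrt\Lambda+\Lambda\log\Lambda)$ time, and its output uses $O(\Lambda\log\Lambda)$ arcs.
\end{lemma}

\begin{proof}
The lengths of an arc and its reverse sum to $1$. So every residual arc $(u,v)$ created during a phase satisfies $d(v)<d(u)+\ell(u,v)$. Consequently $d(v)\le d(u)+\ell(u,v)$ holds for all residual arcs throughout the phase, each path used is a shortest one at that moment, and the $s$-$t$ distance is strictly larger when the phase ends. At most $\sqrt\Lambda$ phases have distance at most $\sqrt\Lambda$. After them, fewer than $\sqrt\Lambda$ units remain to be sent, by Lemma~\ref{lem:short}. So there are $O(\sqrt\Lambda)$ phases.

We claim that the support of $x$ stays acyclic. Every arc $(u,v)$ carrying flow has $d(u)\le d(v)$, because of its backward arc. An arc whose flow has just increased has $d(u)<d(v)$, so it cannot lie on a cycle of the support. A tight cycle would consist of backward arcs only, so the tight arcs form an acyclic graph. Depth-first search with deletion of dead ends therefore implements a phase in time $O(m)$ plus the number of arcs on its augmenting paths.

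The unit of flow sent when $j$ units remain uses at most $\Lambda/j$ forward arcs, by Lemma~\ref{lem:short}. Forward arcs are thus traversed $O(\Lambda\log\Lambda)$ times in total. Each traversal of a backward arc cancels one of these traversals. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Use this solver in Algorithm~\ref{alg:warm}. In Lemma~\ref{lem:reduction} we have $k=O(m)$ and $\log k=O(\log\eta)$, so the total time is $O(m\sqrt\eta+\eta\log\eta)$. This is $O(m\sqrt\eta)$ when $\eta\le m^{3/2}$. For larger $\eta$ we have $\sqrt m\le\eta^{1/3}$, so the deterministic bound of Proposition~\ref{prop:fallback} is $O(m\sqrt\eta)$. Interleave these two algorithms with the cold-start algorithm.
\end{proof}

The bound on the number of phases is attained by disjoint unit-capacity paths of lengths $1,2,\dots,r$. Going below the square root therefore needs a different solver.

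\section{Faster Flows via Lazy Inspection of Arcs}\label{sec:lazy}

Algorithm~\ref{alg:lazy} runs Ford-Fulkerson on a small subnetwork $H$ of $N$, using a guess $L$ for the volume. An arc joins $H$ once it has left the minimum cuts of $H$ more often than it has entered them. We will see that most arcs never leave any of these cuts, and that this allows us to inspect them very rarely.

\begin{algorithm}[h]
\caption{Solving $N$ with a guess $L\ge2$}\label{alg:lazy}
\begin{algorithmic}[1]
\State Put each arc in $H$ independently with probability $p=\min\{1,(n+L)L^2/m\}$
\State Set $x\gets0$, and $y(v)\gets0$ for every vertex $v$
\For{$j=1,\dots,L$}
\State Augment $x$ to a maximum flow of $H$; give up if its value reaches $L$
\State Let $S_j$ be the set of vertices reachable from $s$ in the residual graph of $H$
\State Increase $y(v)$ by $1$ for every $v\in S_j$
\State Add to $H$ every arc $(u,v)$ with $y(u)>y(v)$\label{line:add}
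\EndFor
\State Output $x$ if it has no augmenting path in $N$; otherwise give up
\end{algorithmic}
\end{algorithm}

\subsection{Validity and the size of the subnetwork}

\begin{lemma}\label{lem:lazyvalid}
If $L>\Lambda$, then Algorithm~\ref{alg:lazy} outputs a maximum flow.
\end{lemma}

\begin{proof}
Since $F<L$, all rounds are executed. Suppose that $\nu(x)\le F-1$ in every round. Let $H_j$ be $H$ at the start of round $j$, and for $e=(u,v)$ put $\chi_j(e)=\mathbf 1[u\in S_j]-\mathbf 1[v\in S_j]$. The net flow of $g$ out of $S_j$ is $\sum_eg_e\chi_j(e)=F$. The arcs of $H_j$ leaving $S_j$ have total capacity at most $F-1$. Hence
\[
\sum_{e\notin H_j}g_e\,\chi_j(e)\ge1 .
\]
Sum this over $j$. The rounds with $e\notin H_j$ form an initial segment, and the sum of $\chi_j(e)$ over them is the value of $y(u)-y(v)$ at the end of that segment. By line~\ref{line:add}, this value is at most $1$. So $L\le\|g\|_1=\Lambda$, a contradiction.
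\end{proof}

If $p=1$, then line~\ref{line:add} is not needed and the algorithm takes $O(mL)=O((n+L)L^3)$ time. Assume from now on that $p<1$. Call an arc \textbf{exceptional} if it leaves some $S_j$, and let $X$ be the number of exceptional arcs.

\begin{lemma}\label{lem:exceptional}
For every guess $L$ we have $\mathbb E X=O(m/L)$. Apart from line~\ref{line:add}, Algorithm~\ref{alg:lazy} takes $O(m+(n+L)L^3)$ expected time.
\end{lemma}

\begin{proof}
Capacities are at least $1$, so fewer than $L$ sampled arcs leave each $S_j$. Consider a fixed vertex set with at least $8m/L^2$ leaving arcs. In expectation at least $8(n+L)$ of them are sampled. By the Chernoff bound, fewer than $L$ are sampled with probability at most $e^{-n-L}$. A union bound over the $2^n$ sets shows that $X\le8m/L$ except with probability $e^{-L}$. Since $X\le m$ always, the first claim follows.

Only exceptional arcs are added to $H$, so its expected final size is $O((n+L)L^2+m/L)$. The algorithm searches $H$ at most $2L$ times and searches $N$ once.
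\end{proof}

\subsection{Finding the arcs to add}

To implement line~\ref{line:add}, we watch a small set of vertex pairs, called \textbf{probes}, in place of the arcs. A \textbf{chain} for a pair $(u,v)$ is a sequence of probes that forms a walk from $u$ to $v$. Probes are unordered and need not be arcs of $N$.

\begin{lemma}\label{lem:probes}
For $0<\delta\le1$ there are $\kappa,\Gamma\le(2/\delta)^{O(1)}$ with the following property. Given a list $B$ of vertex pairs, in expected time $O(\kappa(|B|+n))$ one can choose $O(\kappa n^{1+\delta})$ probes, and a chain of at most $\kappa$ probes for each entry of $B$. For every fixed pseudometric $\rho$ on the vertices, the expected total $\rho$-length of the chains is at most $\Gamma\sum_{e\in B}\rho(e)$.
\end{lemma}

\begin{proof}
We proceed in steps. A step has an integer parameter $q\ge100$ and a list of pairs with ends among at most $k$ vertices. The first step has the list $B$, with $k=n$ and $q=\lceil100n^{\delta/2}\rceil$.

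Drop the entries whose ends coincide, and let $w(u,v)$ be the multiplicity of $\{u,v\}$ in the list. At each vertex, declare the $q^2$ pairs of largest multiplicity to be probes, or all its pairs if it has fewer. Entries equal to one of these probes are finished.

Let $r(u)$ be the number of unfinished entries at $u$, and suppose $r(u)>0$. Let $w_u(v)$ be $w(u,v)$ truncated at the $q^2$-th largest multiplicity at $u$, and put $W_u=\sum_vw_u(v)$. Then
\[
W_u\ge r(u)\qquad\text{and}\qquad w_u(v)\le W_u/q^2\quad\text{for all }v.
\]
Mark each of the $k$ vertices independently with probability $1/q$. If the marked vertices have total $w_u$-weight at least $W_u/(2q)$, choose $\pi(u)$ among them with probability proportional to $w_u$. Otherwise put $\pi(u)=u$. The marked weight has mean $W_u/q$ and variance at most $W_u^2/q^3$. By Chebyshev's inequality, the second case has probability at most $4/q$.

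The image of $\pi$ thus has expected size at most $5k/q$. Repeat the random choices until its size is at most $10k/q$. Each attempt succeeds with probability at least $1/2$. So the accepted map satisfies, for $v\ne u$,
\[
\Pr[\pi(u)=v]\le2\cdot\frac1q\cdot\frac{w_u(v)}{W_u/(2q)}\le\frac{4\,w(u,v)}{r(u)} .
\]
Replace each unfinished entry $(u,v)$ by the walk $u,\pi(u),\pi(v),v$. Its outer pairs become probes, and its middle pair goes into the next list. By the triangle inequality, the total $\rho$-length grows by at most $2\sum_ur(u)\rho(u,\pi(u))$. In expectation this is at most $8\sum_u\sum_vw(u,v)\rho(u,v)$, which is $16$ times the $\rho$-length of the current list. So a step multiplies the expected total length of all the walks by at most $17$.

The next step uses $k'=\lfloor10k/q\rfloor$ and $q'=\lfloor q^{5/4}\rfloor$. Since $q\ge100$, we have $k'q'^2\le kq^2$ and $q'\ge q^{6/5}$. The first inequality shows that each step creates $O(n^{1+\delta})$ probes. The second shows that $q^2\ge n$ after $\lambda=\lceil\log_{6/5}(1/\delta)\rceil$ steps, and then one more step finishes every entry. Take $\kappa=2\lambda+1$ and $\Gamma=17^\lambda$. With radix sorting and linear-time selection, a step takes $O(|B|+n)$ expected time.
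\end{proof}

\begin{lemma}\label{lem:monitor}
All executions of line~\ref{line:add} can be carried out without error in total expected time
\[
O\big(\kappa^2\Gamma\,m\log^3L+\kappa\,n^{1+\delta}L\log^2L\big).
\]
\end{lemma}

\begin{proof}
The \textbf{slack} $\sigma_j(e)$ of $e=(u,v)$ is the value of $1+y(v)-y(u)$ after round $j$. It starts at $1$. It changes only in rounds whose set separates $u$ from $v$, and then it changes by $1$. An arc outside $H$ must be added exactly when its slack reaches $0$.

\emph{Batches.} Every arc outside $H$ is kept in one batch. To build a batch after round $j$, split its arcs into $O(\log L)$ classes, where class $a$ has $2^a\le\sigma_j(e)<2^{a+1}$. Apply Lemma~\ref{lem:probes} to each class with fresh randomness. For each probe, count the later rounds whose set separates its ends. When the count of a class-$a$ probe reaches $2^a/\kappa$, \emph{release} all arcs still in the batch whose chains use that probe.

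An arc that has not been released has been separated fewer than $2^a$ times since round $j$, so its slack is positive. It therefore suffices to inspect the released arcs in each round, and to add to $H$ those of slack $0$.

\emph{Schedule.} One initial batch holds all unsampled arcs and is never dissolved. After round $j$, let $2^i$ be the largest power of two dividing $j$. Dissolve the batches of level below $i$. Build a batch of level $i$ from their remaining arcs and the arcs just released with positive slack. This batch will be dissolved after round $j+2^i$.

There are at most $L+1$ batches in all and $O(\log L)$ levels, counting the initial batch as a level of its own. Batches of the same level have disjoint lifetimes. An arc that moves without being released goes to a higher level. So if there are $Y$ releases in total, the sizes of all batches sum to $O(m+Y\log L)$.

\emph{The number of releases.} Condition on the initial sample. The set $S_j$ is the unique inclusion-minimal minimum cut of $H_j$, and line~\ref{line:add} is executed exactly. So the whole sequence $S_1,S_2,\dots$ is now fixed. In particular, it does not depend on the choice of probes.

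Consider a batch that is built after round $j$ and last used in round $j'$. Let $h(u,v)$ be the number of sets among $S_{j+1},\dots,S_{j'}$ that separate $u$ from $v$. For class $a$, the function $\rho=\min\{1,h/2^a\}$ is a fixed pseudometric, and the chain of a released arc has $\rho$-length at least $1/\kappa$. By Lemma~\ref{lem:probes}, given the contents of the batch, the expected number of its releases is at most
\[
\kappa\Gamma\sum_{e\text{ in the batch}}\min\{1,\ 2h(e)/\sigma_j(e)\}.
\]
If $e$ is not exceptional, each separation raises its slack, so $\sigma_{j'}(e)=\sigma_j(e)+h(e)$. Since $\min\{1,z\}\le\log(1+z)$ for $z\ge0$, its term is at most $2\log(\sigma_{j'}(e)/\sigma_j(e))$. Its slack never decreases, so over the disjoint lifetimes of one level these terms sum to at most $2\log(L+1)$. An exceptional arc contributes at most $1$ per batch. Removing the conditioning and using Lemma~\ref{lem:exceptional}, we get
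\[
\mathbb EY=O\big(\kappa\Gamma\,(m\log^2L+L\,\mathbb EX)\big)=O(\kappa\Gamma\,m\log^2L).
\]

\emph{Time.} Each probe stores a list of the arcs that use it, and this list is read at most once. So placing an arc in a batch and later removing it costs $O(\kappa)$. All other work, including the counters, costs $O(\kappa n^{1+\delta})$ per class per round. There are $O(\log^2L)$ classes at any time, and the bound follows.
\end{proof}

\begin{proposition}\label{prop:dense}
For every $0<\delta\le1$, given $\widehat f$, a maximum flow can be found in expected time
$(2/\delta)^{O(1)}\big(m\log^3\eta+n^{1+\delta}\eta^8\big)$.
\end{proposition}

\begin{proof}
As the solver in Algorithm~\ref{alg:warm}, run Algorithm~\ref{alg:lazy} with $L=2,4,16,\dots$, squaring $L$ until it succeeds. By Lemmas~\ref{lem:reduction} and~\ref{lem:lazyvalid}, the last guess is $O(\eta^2)$. The bounds of Lemmas~\ref{lem:exceptional} and~\ref{lem:monitor} grow at least geometrically along the guesses, and their sum is as claimed. The output is built from fewer than $L$ simple paths, so $k=O(n\eta^2)$ in Lemma~\ref{lem:reduction}. Since $\log n=O(n^\delta/\delta)$, the term $k\log k$ is also covered.
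\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Interleave the algorithm of Proposition~\ref{prop:dense}, for $\delta/2$, with the randomized algorithm of Proposition~\ref{prop:fallback}. If $\eta\le n^{\delta/16}$, the first takes $O(m\log^3\eta+n^{1+\delta})$ expected time. Otherwise $\log(m\eta)=O(\log\eta)$, and the second takes $O(m\log^C\eta)$.
\end{proof}

\section{Faster Flows via Small Degrees}\label{sec:sparse}

When degrees are small, a path has few ways to continue at each step. We exploit this to get more out of one pass over the network than a single blocking flow gives.

\subsection{Sampling paths}

Let every non-terminal of $N$ have in-degree and out-degree at most $\Delta$, where $\Delta\ge2$, and let $m$ be sufficiently large. We consider guesses $L$ for which $Q=\Delta L$ satisfies
\begin{equation}\label{eq:range}
L\log Q\ge\log m\qquad\text{and}\qquad Q\le m^{1/100}.
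\end{equation}
Put
\[
a=\lceil6\log Q\rceil,\qquad b=\lfloor\tfrac14\log m\rfloor,\qquad J=\big\lfloor\sqrt{2aL/b}\big\rfloor+1 .
\]
By~\eqref{eq:range} we have $\log m\le Q^2$. So $Q$ is large, $4\le a\le b\le Q^2$, and $J\le Q$. Also $J=O(\sqrt{L\log Q/\log m})$.

Algorithm~\ref{alg:sample} keeps a weight $w_e$ on each arc. The weight $w(P)$ of a walk is the product of its arc weights, and $Z$ is the total weight of all $s$-$t$ walks in the subnetwork $N'$.

\begin{algorithm}[h]
\caption{Solving a low-degree network $N$ with a guess $L$}\label{alg:sample}
\begin{algorithmic}[1]
\State Let $N'$ be induced by the vertices that reach $t$ in at most $L$ arcs
\State If $s\notin N'$, go to line~\ref{line:finish} with the zero flow
\State Set $w_e\gets2^{-a}$ for every arc of $N'$
\For{$J$ passes}
\State Let $H$ be the union of the walks from $\lceil m^{1/3}\rceil$ independent trials of Lemma~\ref{lem:sampler}
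\State Find a maximum flow of $H$ by Ford-Fulkerson; give up if its value exceeds $L$
\State Let $K$ be the arc set of a minimum cut of $H$, and set $w_e\gets2^{-b}w_e$ for $e\in K$
\EndFor
\State From the best flow found, make up to $J$ augmentations in $N$ along $\ell$-shortest paths\label{line:finish}
\State Output the flow if it is maximum; otherwise give up
\end{algorithmic}
\end{algorithm}

All weights stay in $[2^{-2Q^3},Q^{-6}]$. Since $s$ reaches $t$ in at most $Q$ arcs, $Z\ge2^{-2Q^4}$. There are at most $m\Delta^k$ walks from $s$ to $t$ with $k+1$ arcs. So $Z$ is finite, and the walks with more than $Q^5$ arcs have total weight at most
\begin{equation}\label{eq:long}
m\,2^{-Q^5}\le Z/m .
\end{equation}

\begin{lemma}\label{lem:sampler}
After $O(m)$ preprocessing time, one can run trials that each take $O(Q^5\log m)$ time and output either nothing or an $s$-$t$ walk of $N'$. Each such walk $P$ with at most $Q^5$ arcs is output with probability $\Omega(w(P)/Z)$.
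\end{lemma}

\begin{proof}
We compute numbers $z(v)$ by a version of Dijkstra's algorithm that adds contributions instead of comparing them. First finalize $z(t)=1$. The tentative value of a non-terminal $u$ is the sum of $w_ez(v)$ over the arcs $e=(u,v)$ with $v$ finalized. In stage $i=0,1,2,\dots$, as long as some tentative value is at least $2^{-i}$, finalize that vertex at that value. At the end put $z(s)=\sum_{e=(s,v)}w_ez(v)$. By induction, $z(u)$ is at most the total weight of the $u$-$t$ walks, so $z(s)\le Z$.

When stage $i$ begins, all tentative values are below $2^{1-i}$. By induction, every value finalized from then on is below $2^{1-i}+\Delta Q^{-6}2^{2-i}\le2^{2-i}$. A vertex $u$ finalized in stage $i$ thus misses contributions totalling at most $\Delta Q^{-6}2^{2-i}\le4Q^{-5}z(u)$. So for every $u\ne t$,
\begin{equation}\label{eq:local}
\sum_{e=(u,v)}w_ez(v)\le\big(1+O(Q^{-5})\big)\,z(u).
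\end{equation}
Applying~\eqref{eq:local} along a path of at most $L$ arcs to $t$ gives $z(u)\ge2^{-O(Q^4)}$. So there are $O(Q^4)=O(m)$ stages. If vertices are bucketed by the binary exponents of their tentative values, the computation takes $O(m)$ time.

A trial starts at $s$. At a vertex $u$, it follows the arc $e=(u,v)$ with probability proportional to $w_ez(v)$. It stops at $t$, or is abandoned after $Q^5$ steps. By~\eqref{eq:local} and telescoping, a walk $P$ with at most $Q^5$ arcs has probability at least
\[
\big(1+O(Q^{-5})\big)^{-Q^5}\,\frac{w(P)}{z(s)}=\Omega\Big(\frac{w(P)}{Z}\Big).
\]
With prefix sums at each vertex, a step takes $O(\log m)$ time.

For finite precision, store the values in floating point with $O(\log m)$-bit mantissas, rounding down. Round the transition probabilities up to multiples of $m^{-3}$ and renormalize. This preserves $z(s)\le Z$. It costs a factor $1+O(1/m)$ in~\eqref{eq:local} and in each transition, which the term $O(Q^{-5})$ absorbs.
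\end{proof}

Each network $H$ has $O(m^{2/5})$ arcs and needs $O(L)$ searches. So Algorithm~\ref{alg:sample} takes $O(mJ)$ time.

\begin{lemma}\label{lem:samplevalid}
If $L\ge\Lambda$, then Algorithm~\ref{alg:sample} outputs a maximum flow with probability at least $1-1/m$.
\end{lemma}

\begin{proof}
We may assume $F>0$. The paths $P_1,\dots,P_F$ of $g$ lie in $N'$. Since $F\le L$, no pass gives up, and each cut $K$ has at most $L$ arcs.

Consider one pass. Call a set of at most $L$ arcs \emph{bad} if the $s$-$t$ walks avoiding it have total weight more than $2^{-b}Z/L$. By~\eqref{eq:long} and Lemma~\ref{lem:sampler}, a trial outputs a walk avoiding a given bad set with probability $\Omega(2^{-b}/L)$. The cut $K$ meets every sampled walk. So the probability that $K$ is bad is at most
\[
(m+1)^L\exp\big(-\Omega(m^{1/12}/L)\big)\le m^{-2}.
\]
With probability at least $1-1/m$, no pass has a bad cut, and we assume this. Each pass then multiplies $Z$ by at most $2^{-b}(1+1/L)$.

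Initially $Z\le1$. Indeed, every $s$-$t$ walk uses one of the at most $L$ arcs of a fixed minimum cut of $N$. For such an arc $(u,v)$, the in-degree bound shows that the $s$-$u$ walks have total weight at most $1$. The out-degree bound shows the same for the $v$-$t$ walks. So $Z\le L2^{-a}\le1$.

Now consider
\[
\Phi=\sum_{i=1}^F\log\frac{Z}{w(P_i)} .
\]
It is always nonnegative, and initially it is at most $a\Lambda\le aL$. If a pass finds a flow of value $F'$, its cut $K$ has capacity $F'$, so the paths $P_i$ use arcs of $K$ at most $F'$ times in total. The pass therefore lowers $\Phi$ by at least
\[
F\big(b-\log(1+1/L)\big)-bF'\ge b(F-F')-2 .
\]
If every pass had $F'\le F-J$, then $\Phi$ would fall by at least $J(bJ-2)\ge bJ^2/2>aL$, which is impossible. So some pass has $F'>F-J$, and line~\ref{line:finish} reaches a maximum flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
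We interleave the algorithm below with that of Theorem~\ref{thm:sqrt}. The latter already gives the claimed bound if $m$ is bounded or $\Delta\eta>m^{1/200}$, so assume neither holds.

Let $L_0$ be the least positive integer satisfying the first condition in~\eqref{eq:range}. Then $L_0=O(\log m)$, and $J=O(1)$ for this guess. As the solver in Algorithm~\ref{alg:warm}, run Algorithm~\ref{alg:sample} with $L=L_0,2L_0,4L_0,\dots$ for as long as~\eqref{eq:range} holds. The first guess with $L\ge\Lambda$ is at most $\max\{L_0,6\eta\}$, so it satisfies~\eqref{eq:range}. The costs up to this guess grow geometrically and sum to the claimed bound.

By Lemma~\ref{lem:short}, the output uses $O(m^{2/5}+J\Lambda)$ arcs, so $k\log k=O(m)$ in Lemma~\ref{lem:reduction}. The probability that one of the three calls fails at this guess is $O(1/m)$. In that event the interleaved algorithm still finishes in $O(m\sqrt\eta)$ time, which adds $O(m)$ to the expectation.
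\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
We interleave three algorithms. If $m$ is bounded or $\eta\ge\log^{3C}m$, then Proposition~\ref{prop:fallback} gives $O(m\eta^{1/3})$. If $\log(\Delta\eta)\le\eta^{-2\varepsilon}\log m$, then Theorem~\ref{thm:degree} gives $O(m\eta^{1/2-\varepsilon})$.

Suppose none of these conditions holds, and take $\varepsilon\le1/(12C)$. Then $\log\eta=O(\log\log m)$, while $\log(\Delta\eta)>\eta^{-2\varepsilon}\log m\ge\sqrt{\log m}$. The hypothesis on $\Delta$ now gives $\log(m/n)=\Omega(\eta^{-2\varepsilon}\log m)$. Apply Proposition~\ref{prop:dense} with $n^\delta=\sqrt{m/n}$. We have $1/\delta=O(\eta^{2\varepsilon})$ and $n^{1+\delta}\eta^8=\sqrt{mn}\,\eta^8=O(m)$. The expected time is $O(m\,\eta^{O(\varepsilon)}\log^3\eta)$, which is $O(m\eta^{1/3})$ for a small enough absolute constant $\varepsilon$.
\end{proof}

\subsection{Image segmentation networks}

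\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $N$ be one of the networks of Algorithm~\ref{alg:warm}. Let $N[L]$ consist of the arcs that lie on an $s$-$t$ walk with at most $L$ arcs. Two breadth-first searches find it in $O(m)$ time.

Suppose $L\ge\Lambda$. Then $N[L]$ contains $g$, so it has the same maximum flow value and volume as $N$. Every walk in question uses one of the at most $L$ arcs of a fixed minimum cut. Its interior vertices are within grid distance $L$ of a non-terminal end of that arc. So $N[L]$ has $O(L^3)$ arcs, and Lemma~\ref{lem:blocking} solves it in $O(L^{7/2})$ time.

Start with $L=\lceil m^{2/7}\rceil$. Run the solver on $N[L]$ with this time limit, test the result for optimality in $N$, and double $L$ on failure. The total time is $O(m+\Lambda^{7/2})$. A successful output uses $k=O(\Lambda\log\Lambda)$ arcs if $L\ge\Lambda$, and $k=O(\Lambda L^2)=O(\Lambda^3)$ arcs otherwise. Lemma~\ref{lem:reduction} completes the proof.
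\end{proof}

\section{Conclusion}

The $\ell_1$ error of a predicted flow limits the total length of the correction, and this makes a linear dependence on the error unnecessary. The overhead drops to $\sqrt\eta$ on every network and to a power of $\log\eta$ on polynomially dense ones. The predictions and the error measure are those of~\cite{DMVW}, so the learning procedure given there can be used unchanged. We have not evaluated the algorithms experimentally.

The main question left open is whether the term $n^{1+\delta}$ can be removed from Theorem~\ref{thm:polylog}. On arbitrary sparse networks we do not know how to obtain even $O(m\eta^{1/2-\varepsilon})$. One may also ask which networks other than grids admit time $O(m+\eta^{O(1)})$.

\end{document}
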